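\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A Short Proof that Linear Thompson Sampling\\ Is Incentive Compatible}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

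\maketitle

\begin{abstract}
\noindent
We give a short, self-contained proof of a theorem of Sellke \cite{Sel23}: in a linear bandit with separated actions and a uniform prior on a convex body, Thompson sampling is Bayesian incentive compatible once every direction has been explored enough. The proof compares the true noise directly with the residuals of the posterior sample. It needs no estimator, no self-normalized concentration theorem and no theory of log-concave measures. It also lowers the required exploration level from $\widetilde O(d^4)$ to $\widetilde O(d^3)$ in dimension $d$, and applies to generalized linear bandits with adaptively collected data.
\end{abstract}

\section{Introduction}

\subsection{Problem Formulation and Results}

In \textbf{incentivized exploration} \cite{KMP14,MSS15}, a planner runs a bandit algorithm whose actions are only recommendations. A new agent arrives in each round. She knows the prior, the algorithm and the round number, but does not see the earlier outcomes. She is willing to follow her recommendation when the following condition holds.

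\begin{definition}
Let $\theta(A)$ be the mean reward of the action $A\in\cA$, where the function $\theta$ is drawn from the prior. An algorithm recommending $A^{(1)},A^{(2)},\dots$ is \textbf{Bayesian incentive compatible} (BIC) at time $t$ if
\[
    \bbE\big[\theta(A)-\theta(A')\mid A^{(t)}=A\big]\geq 0
\]
for all $A,A'\in\cA$ with $\bbP[A^{(t)}=A]>0$.
\end{definition}

Our subject is the linear bandit, where $\theta(A)=\ip{\ell^*}{A}$ for an unknown $\ell^*\in\bbR^d$. Suppose the actions are unit vectors at mutual distance at least $\eps$, and $\ell^*$ is uniform on a convex body lying between the centered balls of radii $r$ and $1$. The main theorem of Sellke \cite[Theorem 3.5]{Sel23} says that Thompson sampling \cite{Tho33} is BIC at time $t$ provided that, almost surely,
\begin{equation}
\label{eq:original}
    \sum_{s=1}^t (A^{(s)})^{\otimes 2}\succeq\gamma I_d
    \qquad\text{with}\qquad
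    \gamma\geq \frac{Cd^4\log(t)\log(4/r\eps)}{r^2\eps^2}.
\end{equation}

The proof in \cite{Sel23} shows that the recommended action has a margin over each competitor, and that the estimation error is too small to erase it. The margin comes from a variance bound of Kannan, Lov\'asz and Simonovits \cite{KLS95} and a moment comparison for log-concave measures \cite{Gue14}. The error bound starts from the confidence ellipsoids for regularized least squares under adaptive sampling \cite[Theorem 20.5]{LS20}. Two lemmas of \cite{SS21} then transfer it to the posterior and restrict it to a rare event.

We keep the comparison of margin and error, but use none of these five results. Our main observation is that the residuals of a posterior sample $\tilde\ell$ have the same law as the true noise, and differ from it by exactly $\ip{\tilde\ell-\ell^*}{A^{(s)}}$. One application of Cauchy--Schwarz therefore \textbf{cancels the noise} and leaves an inequality about $\tilde\ell-\ell^*$ (Lemma~\ref{lem:close}). No estimator is constructed, and no matrix inverse or determinant appears. The margin is obtained by shrinking a convex set toward one of its points (Lemma~\ref{lem:cell}).

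The resulting Theorem~\ref{thm:main} is also stronger. If the first $n$ actions reach the level
\[
    \gamma\geq \frac{Cd^3\log(16\sqrt n/r\eps)}{r^2\eps^2},
\]
then Thompson sampling is BIC at \emph{every} time $t>n$. A factor of $d$ is saved because the cost of adaptive sampling and the cost of conditioning on a rare recommendation are added in Lemma~\ref{lem:close}, whereas they are multiplied in \eqref{eq:original}. Corollary~\ref{cor:original} recovers the original statement. Finally, Theorem~\ref{thm:glm} treats generalized linear bandits with adaptive initial data; \cite[Theorem 3.7]{Sel23} covers deterministic initial exploration only.

\subsection{Other Relevant Work}

Sellke and Slivkins \cite{SS21} first proved that a warm start makes Thompson sampling BIC. They considered independent arms, and the comparison of margin and error is theirs. Hu, Ngo, Slivkins and Wu \cite{HNSW22} extended the result to semibandits. The closest later work is by Kalvit, Slivkins and Gur \cite{KSG24}, who allow general priors, messages and agent types. Their guarantee, like ours, uses only the warm-start data. For adaptive data their Theorem 1 again multiplies the two costs above, so with the margin from \cite{Sel23} it gives a threshold of order $d^4$ up to logarithms. Schiffer and Sellke \cite{SS25} show how to collect the warm start in a BIC way when the action set is a ball, a question we do not address. Ramalingam, Bastani and Roth \cite{RBR26} derive approximate incentive compatibility from swap regret when agents are unsure of their arrival times.

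Several ingredients of our proof are borrowed. That a posterior sample has the same law as the truth, jointly with the history, underlies the analysis of Russo and Van Roy \cite{RVR14} and the Bayesian Chernoff bounds of \cite{SS21}. Averaging an exponential inequality over its parameter is the method of mixtures \cite{Rob70}, which is also the source of the usual confidence ellipsoids \cite{APS11}; see \cite{LYJ24} for a version using uniform measures and volume ratios. Our change is to cancel the noise \emph{before} mixing, after which a crude average over a ball is enough. In Lemma~\ref{lem:cell}, the inscribed ball is taken from \cite[Corollary 3.3]{Sel23}, and the margin is a case of the classical Minkowski--Radon bound on the centroid of a convex body \cite{BF34}. Everything we need is proved below.

\section{Preliminaries}

Write $B_\rho(x)$ for the closed Euclidean ball of radius $\rho$ about $x\in\bbR^d$. The parameter $\ell^*$ and all actions lie in $B_1(0)$. The reward in round $s$ is
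\[
    R_s=\ip{\ell^*}{A^{(s)}}+z_s,
\]
and $\cF_s$ denotes the history before round $s$. Actions may be chosen adaptively and at random. The noise is conditionally subgaussian: for some constant $\sigma\geq 1$,
\begin{equation}
\label{eq:noise}
    \bbE\big[e^{\lambda z_s}\mid \ell^*,\cF_s,A^{(s)}\big]\leq e^{\sigma^2\lambda^2/2},
    \qquad\forall\lambda\in\bbR.
\end{equation}
Its law may otherwise depend arbitrarily on $\ell^*$ and the past. This is the model of \cite{Sel23}, where $\sigma=O(1)$. Following that paper, we say that \emph{$\gamma$-spectral exploration} holds at time $n$ if
\begin{equation}
\label{eq:spectral}
    \sum_{s=1}^n\ip{x}{A^{(s)}}^2\geq\gamma\|x\|^2,\qquad\forall x\in\bbR^d.
\end{equation}

Thompson sampling at time $t$ draws $\tilde\ell$ from the conditional law of $\ell^*$ given $\cF_t$, using fresh randomness, and recommends the action that is optimal for $\tilde\ell$. We use only the following consequence:
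\begin{equation}
\label{eq:same-law}
    \big(\tilde\ell,\,(A^{(s)},R_s)_{s<t}\big)
    \quad\text{has the same law as}\quad
    \big(\ell^*,\,(A^{(s)},R_s)_{s<t}\big).
\end{equation}

\subsection{Concentration of the Posterior Sample}

The next lemma says that $\tilde\ell$ is close to $\ell^*$ even conditionally on a very unlikely event. It holds for every prior on $B_1(0)$.

\begin{lemma}
\label{lem:close}
Fix times $t>n\geq 1$ and suppose \eqref{eq:spectral} holds almost surely, with $\gamma>0$. Let $\tilde\ell$ be the posterior sample at time $t$ and set $\Delta=\tilde\ell-\ell^*$. Then for any event $E$ of positive probability,
\[
    \bbE\big[\|\Delta\|\mid E\big]^2
    \leq
    \frac{8\sigma^2}{\gamma}\log\frac{(4\sqrt n)^d}{\bbP[E]}.
\]
\end{lemma}

\begin{proof}
Fix $w\in\bbR^d$ and put $b_s=\ip{w}{A^{(s)}}$. Applying \eqref{eq:noise} with $\lambda=\pm b_s/(2\sigma^2)$, successively for $s=n,\dots,1$, gives for either sign
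\[
    \bbE\exp\Big(\frac{1}{8\sigma^2}\sum_{s=1}^n\big(\pm 4b_sz_s-b_s^2\big)\Big)\leq 1.
\]
By \eqref{eq:same-law}, this remains true with $z_s$ replaced by the residuals $\tilde z_s=R_s-\ip{\tilde\ell}{A^{(s)}}$. Take the plus sign for $z$ and the minus sign for $\tilde z$. By Cauchy--Schwarz,
\begin{equation}
\label{eq:cancel}
    \bbE\exp\Big(\frac{1}{8\sigma^2}\sum_{s=1}^n\big(2b_s(z_s-\tilde z_s)-b_s^2\big)\Big)\leq 1.
\end{equation}
Since $z_s-\tilde z_s=\ip{\Delta}{A^{(s)}}$, the sum in \eqref{eq:cancel} equals
\[
    \sum_{s=1}^n\Big(\ip{\Delta}{A^{(s)}}^2-\ip{\Delta-w}{A^{(s)}}^2\Big)
    \;\geq\;
    \gamma\|\Delta\|^2-n\|\Delta-w\|^2.
\]
Now average \eqref{eq:cancel} over $w$ uniform in $B_3(0)$, and move this average inside the expectation. As $\|\Delta\|\leq 2$, the ball $B_{1/\sqrt n}(\Delta)$ lies in $B_3(0)$ and occupies a fraction $(3\sqrt n)^{-d}$ of it. For $w$ in this ball the sum is at least $\gamma\|\Delta\|^2-1$. Hence
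\[
    \bbE\, e^{\gamma\|\Delta\|^2/(8\sigma^2)}\leq e^{1/8}(3\sqrt n)^d\leq(4\sqrt n)^d.
\]
Conditioning on $E$ multiplies the left side by at most $1/\bbP[E]$. Jensen's inequality for the convex function $x\mapsto e^{\gamma x^2/(8\sigma^2)}$ completes the proof.
\end{proof}

\section{Linear Bandit}

We make the same geometric assumptions as \cite{Sel23}.

\begin{definition}
An action set $\cA\subseteq\bbS^{d-1}$ is \emph{$\eps$-separated} if its points are at mutual distance at least $\eps$. A compact convex set $\cK$ is \emph{$r$-regular} if $B_r(0)\subseteq\cK\subseteq B_1(0)$. The uniform distribution on $\cK$ is written $\cU(\cK)$.
\end{definition}

A separated action set is finite. We take $0<\eps\leq 2$, since for larger $\eps$ there is only one action and nothing to prove.

\subsection{Convex Geometry}

We need two facts about the set of parameters for which a given action is optimal: its volume is not too small, and the action wins by a definite margin on average over it.

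\begin{lemma}
\label{lem:cell}
Let $\cA$ be $\eps$-separated and $\cK$ be $r$-regular. Fix $A\in\cA$, and let $S$ be the convex set of $x\in\cK$ for which $A$ maximizes $\ip{x}{\cdot}$ over $\cA$. Then for each $A'\in\cA\setminus\{A\}$, writing $v=(A-A')/\|A-A'\|$,
\[
    \frac{\Vol(S)}{\Vol(\cK)}\geq\Big(\frac{r\eps}{4}\Big)^d
    \qquad\text{and}\qquad
    \bbE^{x\sim\cU(S)}\ip{x}{v}\geq\frac{r\eps}{4d}.
\]
\end{lemma}

\begin{proof}
The actions are unit vectors, so $\ip{A}{v}=\|A-A'\|/2\geq\eps/2$. Thus every $x\in B_{r\eps/4}(rA/2)$ has $\ip{x}{v}\geq 0$ for all choices of $A'$, and also $\|x\|\leq r$. This ball therefore lies in $S$, and the first claim follows from $\cK\subseteq B_1(0)$.

Next, $rA\in S$. For $u\in[0,1]$, the set $(1-u)S+urA$ is contained in $S$ and has volume $(1-u)^d\Vol(S)$. Since $\ip{x}{v}\geq 0$ on $S$, we have $\ip{x}{v}\geq ur\eps/2$ on this smaller set. Integrating the tail probabilities,
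\[
    \bbE^{x\sim\cU(S)}\ip{x}{v}
    \geq\frac{r\eps}{2}\int_0^1(1-u)^d\,du
    =\frac{r\eps}{2(d+1)}
    \geq\frac{r\eps}{4d}.
    \qedhere
\]
\end{proof}

\subsection{Main Result for Linear Bandit}

\begin{theorem}
\label{thm:main}
Let $\cA\subseteq\bbS^{d-1}$ be $\eps$-separated, and let $\ell^*\sim\cU(\cK)$ with $\cK$ $r$-regular. Suppose $\gamma$-spectral exploration holds almost surely at a fixed time $n\geq 1$, where
\begin{equation}
\label{eq:threshold}
    \gamma\geq\frac{128\,\sigma^2d^3}{r^2\eps^2}\,\log\frac{16\sqrt n}{r\eps}.
\end{equation}
Then Thompson sampling is BIC at every time $t>n$.
\end{theorem}

\begin{proof}
Fix distinct $A,A'\in\cA$, take $S$ and $v$ as in Lemma~\ref{lem:cell}, and let $E=\{A^{(t)}=A\}$. By \eqref{eq:same-law} we have $\tilde\ell\sim\cU(\cK)$. Ties between actions thus have probability zero, and $E=\{\tilde\ell\in S\}$ up to a null set. So Lemma~\ref{lem:cell} reads
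\begin{equation}
\label{eq:margin}
    \bbP[E]\geq\Big(\frac{r\eps}{4}\Big)^d,
    \qquad
    \bbE\big[\ip{\tilde\ell}{v}\mid E\big]\geq\frac{r\eps}{4d}.
\end{equation}
Lemma~\ref{lem:close} and \eqref{eq:threshold} now give
\[
    \bbE\big[\|\Delta\|\mid E\big]^2
    \leq\frac{8\sigma^2d}{\gamma}\log\frac{16\sqrt n}{r\eps}
    \leq\Big(\frac{r\eps}{4d}\Big)^2.
\]
Therefore
\[
    \bbE\big[\ip{\ell^*}{v}\mid E\big]
    \geq
    \bbE\big[\ip{\tilde\ell}{v}\mid E\big]-\bbE\big[\|\Delta\|\mid E\big]\geq 0.
\]
Multiplying by $\|A-A'\|$ gives the BIC condition.
\end{proof}

The original theorem follows by comparing thresholds. It is understood there that $t\geq 2$, since at $t=1$ there are no data and the threshold in \eqref{eq:original} is zero.

\begin{corollary}[{\cite[Theorem 3.5]{Sel23}}]
\label{cor:original}
Let $\cA$ and $\ell^*$ be as in Theorem~\ref{thm:main}. If \eqref{eq:original} holds almost surely at a time $t\geq 2$ with $C=800\sigma^2$, then Thompson sampling is BIC at time $t$.
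\end{corollary}

\begin{proof}
Dropping $A^{(t)}$ from the sum leaves $(\gamma-1)$-spectral exploration at time $n=t-1$. Both $\log t$ and $\log(4/r\eps)$ are at least $\log 2$. Their product $L$ therefore satisfies
\[
    \log\frac{16\sqrt n}{r\eps}\leq\frac52\log t+\log\frac{4}{r\eps}\leq 6L
    \qquad\text{and}\qquad
    \frac{32L}{r^2\eps^2}\geq 1.
\]
Hence $\gamma-1\geq 768\sigma^2d^4L/(r^2\eps^2)$, which is at least the right side of \eqref{eq:threshold}.
\end{proof}

\subsection{Extension to Generalized Linear Bandit}

Suppose now that $\theta(A)=\chi(\ip{\ell^*}{A})$, where the known link function $\chi$ satisfies $0<m\leq\chi'\leq M$ on $[-1,1]$. The rewards are $R_s=\theta(A^{(s)})+z_s$, with noise as in \eqref{eq:noise}. The treatment of this model in \cite[Theorem 3.7]{Sel23} relies on a bound for the maximum likelihood estimator under deterministic exploration. Having no estimator to analyze, we can allow adaptive exploration. The polynomial factor below is the same as in that theorem. The logarithm now involves $n$, so neither result contains the other.

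\begin{theorem}
\label{thm:glm}
Theorem~\ref{thm:main} holds for the generalized linear bandit with \eqref{eq:threshold} replaced by
\[
    \gamma\geq\frac{128\,\sigma^2M^2d^3}{m^4r^2\eps^2}\,\log\frac{16(1+M)\sqrt n}{r\eps}.
\]
\end{theorem}

\begin{proof}
Keep the notation above. Since $\chi$ is strictly increasing, the optimal actions are unchanged and \eqref{eq:margin} still holds. The derivation of \eqref{eq:cancel} is also unchanged, with residuals $\tilde z_s=R_s-\chi(\ip{\tilde\ell}{A^{(s)}})$. Put $a_s=\ip{\Delta}{A^{(s)}}$. By the mean value theorem, $z_s-\tilde z_s=c_sa_s$ for some $c_s\in[m,M]$. Using $mw$ in place of $w$, the sum in \eqref{eq:cancel} becomes
\[
    \sum_{s=1}^n\big(2mc_sa_sb_s-m^2b_s^2\big)
    \geq
    \sum_{s=1}^n mc_s\big(a_s^2-(a_s-b_s)^2\big)
    \geq
    m^2\gamma\|\Delta\|^2-(1+M)^2n\|\Delta-w\|^2.
\]
The rest of the proof of Lemma~\ref{lem:close} applies with $m^2\gamma$ and $(1+M)^2n$ in place of $\gamma$ and $n$. It gives
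\[
    \bbE\big[\|\Delta\|\mid E\big]^2
    \leq\frac{8\sigma^2d}{m^2\gamma}\log\frac{16(1+M)\sqrt n}{r\eps}
    \leq\Big(\frac mM\cdot\frac{r\eps}{4d}\Big)^2.
\]
On $E$ we have $\ip{\tilde\ell}{v}\geq 0$. So by the mean value theorem again, for some random $c\in[m,M]$,
\[
    \frac{\theta(A)-\theta(A')}{\|A-A'\|}
    =c\,\ip{\tilde\ell-\Delta}{v}
    \geq m\ip{\tilde\ell}{v}-M\|\Delta\|.
\]
By \eqref{eq:margin} and the previous bound, the right side has nonnegative expectation given $E$.
\end{proof}

{\footnotesize
\begin{thebibliography}{HNSW22}

\bibitem[APS11]{APS11}
Y.~Abbasi-Yadkori, D.~P\'al, and C.~Szepesv\'ari.
Improved algorithms for linear stochastic bandits.
In \emph{Advances in Neural Information Processing Systems}, 2011.

\bibitem[BF34]{BF34}
T.~Bonnesen and W.~Fenchel.
\emph{Theorie der konvexen K\"orper}. Springer, 1934.

\bibitem[Gu\'e14]{Gue14}
O.~Gu\'edon.
Concentration phenomena in high dimensional geometry.
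\emph{ESAIM: Proceedings}, 44, 2014.

\bibitem[HNSW22]{HNSW22}
X.~Hu, D.~D. Ngo, A.~Slivkins, and Z.~S. Wu.
Incentivizing combinatorial bandit exploration.
In \emph{Advances in Neural Information Processing Systems}, 2022. arXiv:2206.00494.

\bibitem[KLS95]{KLS95}
R.~Kannan, L.~Lov\'asz, and M.~Simonovits.
Isoperimetric problems for convex bodies and a localization lemma.
\emph{Discrete \& Computational Geometry}, 13, 1995.

\bibitem[KMP14]{KMP14}
I.~Kremer, Y.~Mansour, and M.~Perry.
Implementing the ``wisdom of the crowd''.
\emph{Journal of Political Economy}, 122(5), 2014.

\bibitem[KSG24]{KSG24}
A.~Kalvit, A.~Slivkins, and Y.~Gur.
Incentivized exploration via filtered posterior sampling.
arXiv:2402.13338, 2024.

\bibitem[LS20]{LS20}
T.~Lattimore and C.~Szepesv\'ari.
\emph{Bandit Algorithms}. Cambridge University Press, 2020.

\bibitem[LYJ24]{LYJ24}
J.~Lee, S.-Y. Yun, and K.-S. Jun.
A unified confidence sequence for generalized linear models, with applications to bandits.
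arXiv:2407.13977, 2024.

\bibitem[MSS15]{MSS15}
Y.~Mansour, A.~Slivkins, and V.~Syrgkanis.
Bayesian incentive-compatible bandit exploration.
In \emph{ACM Conference on Economics and Computation}, 2015. arXiv:1502.04147.

\bibitem[RBR26]{RBR26}
R.~Ramalingam, O.~Bastani, and A.~Roth.
Prior-agnostic incentive-compatible exploration.
arXiv:2602.20465, 2026.

\bibitem[Rob70]{Rob70}
H.~Robbins.
Statistical methods related to the law of the iterated logarithm.
\emph{Annals of Mathematical Statistics}, 41(5), 1970.

\bibitem[RVR14]{RVR14}
D.~Russo and B.~Van~Roy.
Learning to optimize via posterior sampling.
\emph{Mathematics of Operations Research}, 39(4), 2014.

\bibitem[Sel23]{Sel23}
M.~Sellke.
Incentivizing exploration with linear contexts and combinatorial actions.
In \emph{International Conference on Machine Learning}, PMLR 202:30570--30583, 2023.
Statements and numbering refer to the revised version of arXiv:2306.01990.

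\bibitem[SS21]{SS21}
M.~Sellke and A.~Slivkins.
The price of incentivizing exploration: A characterization via Thompson sampling and sample complexity.
In \emph{ACM Conference on Economics and Computation}, 2021. arXiv:2002.00558.

\bibitem[SS25]{SS25}
B.~Schiffer and M.~Sellke.
Geometry meets incentives: Sample-efficient incentivized exploration with linear contexts.
arXiv:2506.01685, 2025.

\bibitem[Tho33]{Tho33}
W.~R. Thompson.
On the likelihood that one unknown probability exceeds another in view of the evidence of two samples.
\emph{Biometrika}, 25, 1933.

\end{thebibliography}
}

\end{document}
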